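# Dominating functions and rayless graphs on ordinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős, Hajnal and Milner asked for which limit ordinals $\alpha$ every graph on $\alpha$ contains a ray or an independent set of order type $\alpha$. The problem reduces to indecomposable $\alpha$. We prove in ZFC that the cardinality $\kappa$ of an indecomposable counterexample is regular, and is at least the dominating number of every smaller regular cardinal. For $2^{\aleph_0}\le\kappa<\aleph_\omega$, this condition characterizes the cardinalities of counterexamples. Under GCH we characterize the counterexamples themselves.

## 1. Introduction

For a regular cardinal $\theta$, let $\mathfrak d_\theta$ be the least size of a family of functions $\theta\to\theta$ such that every function $\theta\to\theta$ lies pointwise below a member of the family. Thus $\mathfrak d_\theta>\theta$, and $\mathfrak d_\omega$ is the dominating number $\mathfrak d$. Diestel, Shelah and Steprāns [4] used $\mathfrak d$ to describe the graphs whose rays can carry a dominating family. Here we show that dominating numbers also govern an older problem, about graphs with no rays at all.

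Call a limit ordinal $\alpha$ *good* if $\alpha\to(\alpha,\text{infinite path})^2$, that is, if every rayless graph on $\alpha$ has an independent set of type $\alpha$. Otherwise call it *bad*. Erdős, Hajnal and Milner [5] asked which limit ordinals are good, and proved that those below $\omega_1^{\omega+2}$ are. Baumgartner and Larson [2] showed that $\Diamond$ makes all those in $[\omega_1^{\omega+2},\omega_2)$ bad. Larson showed that GCH gives cofinally many bad ordinals of each cardinality $\aleph_n$ with $2\le n<\omega$ [8], and that Martin's axiom makes all limit ordinals below $2^{\aleph_0}$ good [9]. As far as I recall, the relevance of scales to the first case, $\omega_1^{\omega+2}$, also goes back to her work. Garti [7] treats the related type $\omega^*\cdot\omega_1$.

It suffices to consider *indecomposable* ordinals, those of the form $\omega^\gamma$. Write $\mathcal M$ and $\mathcal N$ for the meagre and null ideals, and recall from [1] that
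$$\max\{\mathfrak d,\operatorname{non}(\mathcal M)\}=\operatorname{cof}(\mathcal M)\le\operatorname{cof}(\mathcal N)\le2^{\aleph_0}.$$
We prove the following in ZFC.

* Every indecomposable ordinal of singular cardinality is good.
* An indecomposable ordinal of cardinality $\kappa$ is good if $\mathfrak d_\theta>\kappa$ for some regular $\theta<\kappa$.
* Conversely, if $\operatorname{cof}(\mathcal N)\le\kappa<\aleph_\omega$ and there is no such $\theta$, then some indecomposable ordinal of cardinality $\kappa$ is bad.

We also characterize all bad ordinals under GCH. Along the way, $\Diamond$ is weakened to CH in the theorem of [2], and Martin's axiom is weakened to $\operatorname{cof}(\mathcal M)=2^{\aleph_0}$ in that of [9].

Powers are ordinal powers, except for $2^{\aleph_0}$, $2^{\aleph_1}$, $2^\mu$, $\kappa^{\aleph_0}$ and $\kappa^{<\kappa}$. Let $X$ be well ordered in an indecomposable type. A subset is *full* if it has the type of $X$, and *small* otherwise. A finite union of small sets is small. If $X$ is infinite, it has a *standard partition* into consecutive intervals $X_i$ $(i<\operatorname{cf}X)$ of smaller indecomposable types, such that any set full in unboundedly many $X_i$ is full in $X$. The *terms* of an ordinal are the indecomposable summands of its Cantor normal form, counted with repetition.

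A *$\nu$-cover* of a set is a family $(X_k)_{k<\nu}$ of subsets such that each point lies in all but finitely many $X_k$. An indecomposable ordinal of cardinality $\kappa$ is *paradoxical* if it has a $\kappa$-cover by small sets. The name refers to the Milner–Rado paradox [10], by which every ordinal below $\omega_2$ has an $\omega$-cover by sets of type less than $\omega_1^\omega$.

A *forest* is a partial order in which every set $\lceil v\rceil=\{u:u\le v\}$ is a finite chain. Write ${\uparrow}A$ for the upward closure of $A$. Disjoint subsets of an antichain have disjoint upward closures. Part (a) of the next lemma is the familiar construction of normal spanning trees.

**Lemma 1.1.** (a) *A graph is rayless if and only if its vertices can be ordered as a forest without infinite chains in which adjacent vertices are comparable.*

(b) *A limit ordinal is good if and only if all its terms are good.*

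**Proof.** (a) Choose a root in each component of a rayless graph. Having chosen $v$ in a connected set $C$, choose a neighbour of $v$ in each component of $C-v$, and make these the successors of $v$. An infinite nested sequence of these components would give a ray. So every vertex is eventually chosen, and the order is as required. Conversely, given such an order, a ray would lie above one root, a tail of it would lie above one successor of that root, and so on. This would give an infinite chain.

(b) A subset of $\alpha$ of type $\alpha$ is full in the interval belonging to each term. So a bad term makes $\alpha$ bad.

If all terms are good, take a forest as in (a). Its comparability graph is rayless, so each of these intervals contains a full antichain. Given two of these antichains, $A$ and $B$, split $A$ into disjoint full sets $A_0,A_1$. One of the sets $B\setminus{\uparrow}A_i$ is full. Replace $A,B$ by $A_i$ and this set. Doing so for each ordered pair leaves an antichain of type $\alpha$. ∎

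## 2. Examples of bad ordinals

Let $\kappa$ be regular and uncountable. All our examples of cardinality $\kappa$ come from one prototype. Let $T_N$ be the tree of sequences from $\kappa$ of length at most $2^N$, and let $T$ be the disjoint union of the $T_N$ for $N<\omega$. Its comparability graph is rayless. To show that $\alpha$ is bad, it therefore suffices to inject $\alpha$ into $T$ so that every antichain has a small preimage.

Given an antichain $A$, call $S\subseteq T$ *$A$-closed* if, whenever $t\in S$ has an extension of length $\ell$ in $A$, it has one in $A\cap S$. Let $T^\delta$ consist of the nodes whose entries are all less than $\delta$. By closing off, $T^\delta$ is $A$-closed for some $\delta=\delta(A)<\kappa$.

**Lemma 2.1.** *Let $m\le N$, let $S_1\subseteq\dots\subseteq S_m\subseteq T$ contain the root of $T_N$, and let $B_i\subseteq S_i$. There is a set of $\kappa$ nodes which misses every antichain $A$ such that, for some $i$, the set $S_i$ is $A$-closed and $A\cap S_i=B_i$.*

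**Proof.** We maintain a node $t$ and an integer $a\ge|t|$, starting with the root of $T_N$ and $a=0$. At step $i=1,\dots,m$, if $B_i$ contains an extension $u$ of $t$ with length in $(a,a+2^{N-i}]$, replace $(t,a)$ by $(u,a+2^{N-i})$. Otherwise change nothing.

After step $i$, let $U_i$ be the set of extensions of $t$ with length in $(a,a+2^{N-i}]$. These sets decrease and have size $\kappa$. Suppose $S_i$ is $A$-closed and $A\cap S_i=B_i$. If we moved at step $i$, then $U_i$ lies strictly above a member of $A$, so it misses $A$. If we did not move, then $U_i$ misses $A$ because $t\in S_i$ and $S_i$ is $A$-closed. So $U_m$ is as required. ∎

**Proposition 2.2.** *If $\kappa^{<\kappa}=\kappa$, every paradoxical ordinal $\alpha$ of cardinality $\kappa$ is bad.*

**Proof.** Let $(X_k)_{k<\kappa}$ be a cover of $\alpha$ by small sets. List as $(\delta_k,B_k)_{k<\kappa}$ all pairs with $\delta<\kappa$ and $B\subseteq T^\delta$. For $x<\alpha$, apply Lemma 2.1 to the finitely many pairs $(T^{\delta_k},B_k)$ with $x\notin X_k$, ordered by $\delta_k$. Map $x$ into the resulting set of $\kappa$ nodes. This can be done injectively.

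Given an antichain $A$, choose $k$ with $\delta_k=\delta(A)$ and $B_k=A\cap T^{\delta_k}$. Then the preimage of $A$ lies in $X_k$. ∎

To find paradoxical ordinals, we step up the Milner–Rado paradox.

**Lemma 2.3.** *Let $\kappa=\mu^+$. If $\gamma<\kappa^+$ has a $\mu$-cover by sets of type at most $\kappa^\eta$, then it has a $\kappa$-cover by sets of type less than $\kappa^{\eta+2}$.*

**Proof.** We use induction on $\gamma$, the case $\gamma\le1$ being trivial. Write $\gamma$ as a sum of intervals $I_i$ $(i<\lambda)$ of smaller type, where $\lambda\le\kappa$. Each inherits a $\mu$-cover, and so has a $\kappa$-cover $(X^i_k)_k$ as stated. If $\lambda<\kappa$, take $X_k=\bigcup_iX^i_k$.

If $\lambda=\kappa$, first replace the sets $X^i_k$ with $k\le i$ by members of the $\mu$-cover of $I_i$, using an injection $i+1\to\mu$. We still have a $\kappa$-cover of $I_i$. Now take unions. The intervals with $i<k$ contribute type less than $\kappa^{\eta+2}$ to $X_k$, and the others contribute at most $\kappa^{\eta+1}$. ∎

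Thus all indecomposable ordinals in $[\omega_1^{\omega+2},\omega_2)$ are paradoxical, and CH makes every limit ordinal in this interval bad.

Our main example replaces cardinal arithmetic by dominating families.

**Proposition 2.4.** *Let $\kappa=\aleph_n$, where $1\le n<\omega$. If $\operatorname{cof}(\mathcal N)\le\kappa$ and $\mathfrak d_\theta\le\kappa$ for all regular $\theta<\kappa$, then some indecomposable ordinal of cardinality $\kappa$ is bad.*

**Proof.** We first find an indecomposable $\pi_n$ of cardinality $\aleph_n$ with an $\aleph_n$-cover by sets of type at most $\varepsilon_n$, where $\varepsilon_n<\pi_n=\varepsilon_n\cdot\pi_n$. By Lemma 2.3 we may take $\pi_1=\omega_1^{\omega^2}$ and $\varepsilon_1=\omega_1^{\omega+2}$.

Given $\pi_n$ and its cover $(X_k)$, let $\pi_{n+1}=\omega_{n+1}^{\pi_n}$, viewed as the set of finitely supported functions $\pi_n\to\omega_{n+1}$. The functions supported in $X_k$ form a set of type at most $\omega_{n+1}^{\varepsilon_n}$, and these sets form an $\aleph_n$-cover. By Lemma 2.3 we may take $\varepsilon_{n+1}=\omega_{n+1}^{\varepsilon_n+2}$.

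Now drop the subscript $n$, let $(X_k)_{k<\kappa}$ be the cover of $\pi$, and put $m=n+2$. View $\alpha=\pi^m$ as the lexicographically ordered set of tuples $x=(x_1,\dots,x_m)$.

For each $x$ we ask $m$ questions about an unknown antichain $A$. The possible answers to each question are indexed by $\kappa$. The response to question $i$ is the finite list of answers with indices in $\{k:x_i\notin X_k\}$. Each question depends only on the earlier lists. For every $A$ we fix one correct answer to it, provided the earlier lists contained the answers fixed for $A$.

*The first question* asks for $\delta(A)$. Let $S=T^\delta$, where $\delta$ is the largest ordinal listed, or $0$ if the list is empty. Then $|S|\le\aleph_{n-1}$, the set $S$ contains all roots, and $S\cap T^{\delta(A)}$ is $A$-closed.

*The next $n-1$ questions* make $S$ countable while keeping the last two properties. Suppose $|S|\le\aleph_j$, where $j\ge1$. Write $S$ as a continuous increasing union of sets $S_i$ $(i<\omega_j)$ of size less than $\aleph_j$, each containing all roots. For club many $i$, the set $S_i\cap T^{\delta(A)}$ is $A$-closed. The closure points of the functions in a dominating family give a base of at most $\kappa$ clubs of $\omega_j$. Ask for a member of this base consisting of such $i$. Replace $S$ by $S_i$ for an $i$ lying in all the clubs listed.

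*The next question* uses $\mathfrak d\le\kappa$. Fix a pointwise cofinal family of at most $\kappa$ functions $b:S\to[S]^{<\omega}$. Ask for one such that, for $t\in S\cap T^{\delta(A)}$, the set $b(t)$ contains the finitely many extensions needed to witness that $S\cap T^{\delta(A)}$ is $A$-closed at $t$. Obtain $F_N$ from the root of $T_N$ by repeatedly adding, for each node $t$ and each listed $b$, the extensions of $t$ in $b(t)$. As $T_N$ has finite height, $F_N$ is finite. Moreover, $F_N\cap T^{\delta(A)}$ is $A$-closed.

*The last question* uses Bartoszyński's characterization of $\operatorname{cof}(\mathcal N)$ [1, §2.3]. It gives a family of at most $\kappa$ sequences $s$, with $s(N)\subseteq\mathcal P(F_N)$ and $|s(N)|\le\sqrt N$, such that every member of $\prod_N\mathcal P(F_N)$ eventually lies in one of them. Ask for such an $s$ and an $N_0$ with $A\cap F_N\in s(N)$ for all $N\ge N_0$.

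Choose $N$ above every $N_0$ listed, and so large that there are at most $N$ pairs $(\delta,B)$ with $\delta$ in the first list and $B\in s(N)$ for some listed $s$. Apply Lemma 2.1 to the pairs $(F_N\cap T^\delta,B\cap T^\delta)$, ordered by $\delta$. Map $x$ into the resulting set of $\kappa$ nodes, injectively.

If $x$ is mapped into $A$, some list omitted the answer fixed for $A$. If this first happens at question $i$, then $x_i\in X_k$ for a $k$ determined by $A$ and $x_1,\dots,x_{i-1}$. The set of such $x$ has type at most
$$\pi^{m-i}\cdot\varepsilon\cdot\pi^{i-1}<\pi^m.$$
So the preimage of $A$ is a union of $m$ small sets. ∎

## 3. A characterization of bad ordinals

Our main theorem shows, in ZFC, how much of the hypotheses of Section 2 is necessary.

**Theorem 3.1.** *Let $\alpha$ be a bad indecomposable ordinal of cardinality $\kappa$. Then:*

1. *$\kappa$ is regular and uncountable;*
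2. *$\alpha$ is paradoxical;*
3. *$\mathfrak d_\theta\le\kappa$ for every regular $\theta<\kappa$;*
4. *$\operatorname{non}(\mathcal M)\le\kappa$, and $\kappa^{\aleph_0}=\max\{\kappa,2^{\aleph_0}\}$.*

Together with Lemma 1.1 and Propositions 2.2 and 2.4, this gives the following.

**Theorem 3.2.** (a) *Let $\operatorname{cof}(\mathcal N)\le\kappa<\aleph_\omega$. There is a bad indecomposable ordinal of cardinality $\kappa$ if and only if $\mathfrak d_\theta\le\kappa$ for every regular $\theta<\kappa$.*

(b) *Under GCH, a limit ordinal is bad if and only if one of its terms is paradoxical and has regular uncountable cardinality.*

(c) *Every limit ordinal below $\operatorname{cof}(\mathcal M)$ is good.*

For example, under CH there is a bad indecomposable ordinal of cardinality $\aleph_2$ exactly when $\mathfrak d_{\omega_1}=\aleph_2$. Both this equation and its negation are consistent with CH and $2^{\aleph_1}>\aleph_2$ [3].

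We prove Theorem 3.1 through a series of lemmas. The first deals with singular cardinals. It uses Shelah's club guessing theorem [11, Ch. III]: if $\theta$ is regular and $\sigma=\theta^{++}$, there is a family $\mathcal D$ of $\sigma$ subsets of $\sigma$, each of type $\theta$, such that every club of $\sigma$ includes a member of $\mathcal D$. The comparison of a continuous chain of functions with fixed ladders, at the end of the proof, is also a device from [11].

**Lemma 3.3.** *If $\alpha$ is indecomposable and $\kappa=|\alpha|$ is singular, every forest on $\alpha$ has a full antichain.*

**Proof.** Let $\theta=\operatorname{cf}\kappa$ and $\sigma=\theta^{++}$, and take $\mathcal D$ as above. By thinning, we may assume that $\sup(D\cap\delta)<\delta$ whenever $\delta\in D\in\mathcal D$. Choose increasing cardinals $\kappa_i>\sigma$ $(i<\theta)$ cofinal in $\kappa$, and put $\tau_i=\kappa_i^+$. For each $b<\kappa$ of cofinality $\sigma$, fix an increasing continuous cofinal map $c_b:\sigma\to b$.

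*Intervals.* We have $\alpha=\kappa\cdot\beta$ with $\beta$ indecomposable. Build a tree of intervals with root $\alpha$. An interval of type $\kappa$ is a *leaf*. An interval of type $\kappa\cdot\beta'$ with $\beta'>1$ is divided into *children* according to a standard partition of $\beta'$. As $\kappa$ is singular, there are fewer than $\kappa$ children. Types decrease along each branch.

Recursively assign to each interval $I$ an ultrafilter $\mathcal U_I$ on $\alpha$ containing $I$. For a leaf, take one whose members all have size $\kappa$. For any other interval, take the limit of its children's ultrafilters along a uniform ultrafilter on the set of children.

*The construction.* We describe a construction in $\theta$ stages, with all choices fixed by a well-ordering. Its input at stage $i$ is a *move* $(\delta_i,g_i)\in\sigma\times\prod_{h<\theta}\tau_h$. At stage $i$ it *activates* at most $\kappa_i$ intervals, and selects at most $\tau_i$ vertices. Each selected vertex gets a *label* $b<\tau_i$ of cofinality $\sigma$. A vertex selected at stage $h$ with label $b$ *agrees* with a move $(\delta,g)$ if $c_b(\delta)=g(h)$.

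Let $W_i$ be the set of vertices selected before stage $i$ that agree with all moves before stage $i$. Let $W_i'$ consist of those that also agree with move $i$. We maintain:

$(*)$ $W_i$ is an antichain, and ${\uparrow}W'_i\notin\mathcal U_I$ for every interval $I$ activated at a stage $h(I)\le i$.

At the start of stage $i$, for each active $I$, let $W(I,\delta,g)$ be the set of vertices in $W_i$ that were selected at stage $h(I)$ or later and agree with $(\delta,g)$. If ${\uparrow}W(I,\delta,g)\in\mathcal U_I$ for some $g$, fix one such function $g_{I,\delta}$. Put
$$F(h)=\sup\{g_{I,\delta}(h):\delta<\sigma,\ h(I)\le h\}<\tau_h .$$
The function $F$ depends only on the earlier moves. Move $i$ is *legal* if $g_i>F$ pointwise.

Suppose it is legal. If $g_{I,\delta_i}$ is defined, then $W(I,\delta_i,g_i)$ and $W(I,\delta_i,g_{I,\delta_i})$ are disjoint subsets of an antichain. So ${\uparrow}W(I,\delta_i,g_i)\notin\mathcal U_I$, whether or not $g_{I,\delta_i}$ is defined. Since $W'_i\subseteq W'_{h(I)}\cup W(I,\delta_i,g_i)$, we get ${\uparrow}W'_i\notin\mathcal U_I$ for all active $I$.

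If $i=0$, activate the root. Now *expand* every active, unexpanded non-leaf with at most $\kappa_i$ children, by activating all its children $J$ with ${\uparrow}W_i'\notin\mathcal U_J$. There are unboundedly many such children. Repeat this $\omega$ times.

For each active leaf $I$, the set $I\setminus{\uparrow}W_i'$ has size $\kappa$. Choose $\tau_i^+$ of its vertices $v$ whose sets $\lceil v\rceil$ form a $\Delta$-system with nonempty petals. From these, recursively select $\kappa_i$ vertices for each active leaf and each possible label. Make their petals disjoint from one another, from the roots of all these $\Delta$-systems, and from $\lceil u\rceil$ for every $u$ selected earlier. Each new vertex lies in its own petal, so the new vertices together with $W_i'$ form an antichain.

Thus $W_{i+1}$ is an antichain. At a limit stage $i$, any two vertices of $W_i$ lie in a common earlier $W_j$. So $(*)$ is maintained.

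*The moves.* Construct a pointwise increasing and continuous sequence $(\chi_\delta)_{\delta<\sigma}$ in $\prod_h\tau_h$ with the following property. Whenever $d\subseteq\delta+1$ is a proper initial segment of a member of $\mathcal D$, and $(\epsilon,\chi_\epsilon)_{\epsilon\in d}$ is a legal sequence of moves, $\chi_{\delta+1}$ exceeds the resulting function $F$. This is possible because there are at most $\sigma<\tau_0$ sets $d$.

Let $y(h)=\sup_\delta\chi_\delta(h)$, an ordinal below $\tau_h$ of cofinality $\sigma$. The set
$$\{\delta<\sigma:c_{y(h)}(\delta)=\chi_\delta(h)\text{ for all }h<\theta\}$$
is a club, so it includes some $D\in\mathcal D$. By induction, $(\delta,\chi_\delta)_{\delta\in D}$ is a legal sequence of $\theta$ moves.

Run the construction on these moves. Let $A$ consist of the vertices selected at some stage $h$ with label $y(h)$. They agree with all the moves, so $A$ is an antichain. It contains $\kappa$ vertices from every leaf that is ever activated. Every other active interval is eventually expanded. By induction on type, $A$ is full in every active interval, and hence in $\alpha$. ∎

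From now on $\kappa$ is regular and uncountable. Given a set $C$ of colours, say that a word $t\in C^{<\omega}$ *catches* a function $\varphi:C^{<\omega}\to C$ if $t(i)=\varphi(t\restriction i)$ for some $i<|t|$.

**Lemma 3.4.** *Let $\alpha=\kappa\cdot\beta<\kappa^+$ be indecomposable and bad, and let $0<|C|\le\kappa$. There are words $t_\xi$ $(\xi<\beta)$ such that, for every $\varphi$, the set of $\xi$ for which $t_\xi$ does not catch $\varphi$ is small in $\beta$.*

**Proof.** Take a forest on $\alpha$ with no full antichain, and let $B_\xi$ $(\xi<\beta)$ be the consecutive intervals of type $\kappa$. In each $B_\xi$, find $\kappa$ vertices $v$ whose sets $\lceil v\rceil$ form a $\Delta$-system with root $r_\xi$ and nonempty petals. By a recursion of length $\kappa$, give each colour to $\kappa$ of these vertices in each $B_\xi$, keeping the petals of all coloured vertices disjoint.

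Let $t_\xi$ list the colours on the chain $r_\xi$ from the bottom up. The coloured vertices strictly below a coloured $v\in B_\xi$ are exactly those in $r_\xi$. Hence, if $u\in B_\zeta$ is coloured and $u<v$, then $t_\zeta$ followed by the colour of $u$ is an initial segment of $t_\xi$.

Given $\varphi$, take the vertices of colour $\varphi(t_\xi)$ from each $B_\xi$ for which $t_\xi$ does not catch $\varphi$. They form an antichain, so the set of these $\xi$ is small. ∎

The next lemma is the key property of order types: an ordinal supports only boundedly many successively faster rates of growth. For countable ordinals it is close to Starosolski's theorem that there are no strict $J_{\omega^\omega}$-ultrafilters [12].

**Lemma 3.5.** *For every indecomposable $\beta<\kappa^+$ there is an $r<\omega$ with the following property. If $\sigma$ is regular, $\mathfrak d_\sigma>\kappa$, and $w_0,\dots,w_r:\beta\to\sigma$, then for some $j<r$ and some $f:\sigma\to\sigma$ the set*
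$$X_f^j=\{x:w_{j+1}(x)\le f(w_j(x))\}$$
*is full.*

**Proof.** Call a family of nondecreasing functions $\sigma\to\sigma$ *large* if it is not a union of $\kappa$ pointwise bounded families. If a large family is partitioned into at most $\kappa$ parts, one part is large. Every large family $G$ is *unbounded at* some $W<\sigma$, meaning that $\{f(W):f\in G\}$ is unbounded. The family of all nondecreasing functions is large and unbounded at $0$.

Write $\beta$ as a product of $n$ factors of the form $\omega^{\omega^\gamma}$, and put $r=2n+1$. We show by induction on $n$ that, if $G$ is large and unbounded at $W$, and $w_0\ge W$ everywhere, then $f$ can be found in $G$. If $n=0$, then $\beta$ has one point $x$, and we choose $f$ with $f(W)\ge w_1(x)$.

Otherwise write $\beta=\beta'\cdot\pi$, where $\pi$ is the last factor. Note that $\delta\cdot\delta<\pi$ for all $\delta<\pi$. Let $I_y$ $(y<\pi)$ be the consecutive copies of $\beta'$. Suppose the assertion fails. Then for each $f\in G$ the set
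$$Y_f=\{y:X^j_f\text{ is full in }I_y\text{ for some }j<r\}$$
is small in $\pi$.

Choose $\delta<\pi$ and a large $G_1\subseteq G$ such that $Y_f$ has type less than $\delta$ for all $f\in G_1$. Let $G_1$ be unbounded at $W_1$, and choose $f_0\in G$ with $f_0(W)\ge W_1$.

The set $\pi\setminus Y_{f_0}$ contains $\delta$ consecutive sets of type $\delta$, and each $Y_f$ with $f\in G_1$ misses one of them. So one of them, $Y$ say, is missed by $Y_f$ for all $f$ in a large $G_2\subseteq G_1$. Let $G_2$ be unbounded at $W_2$. Choose $f_1\in G_1$ with $f_1(W_1)\ge W_2$, and then $y\in Y\setminus Y_{f_1}$.

The set $I_y\setminus(X^0_{f_0}\cup X^1_{f_1})$ is full in $I_y$. On it we have $w_1>W_1$, and therefore $w_2>W_2$. Apply the induction hypothesis to this set, to $G_2$, and to $w_2,\dots,w_r$. We obtain an $f\in G_2$ with $y\in Y_f$, contrary to the choice of $Y$. ∎

For the next two lemmas, assume that $\theta<\kappa$ is regular and $\mathfrak d_\theta>\kappa$. Put $\theta_0=\kappa$ and $\theta_1=\theta$, so that Lemma 3.5 applies to both cardinals. Order $P=\theta_0\times\theta_1$ coordinatewise.

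Let $Z$ be the set of pairs $z=(z_0,z_1)$, where $z_e$ is a club of $\theta_e$ containing $0$. A club of $\omega$ is just an infinite set. Write $z_e(w)$ for the least element of $z_e$ greater than $w$. For $p\in P$, put $z(p)=(z_0(p_0),z_1(p_1))$, and write $p\in z$ if $p_0\in z_0$ and $p_1\in z_1$.

Call a set $\Psi\subseteq Z$

* *narrow* if for every $p$ there is a $q$ such that no $z\in\Psi$ has both $p\in z$ and $z(p)\ge q$;
* *null* if it is a union of $\kappa$ narrow sets;
* *wide at $p$* if $p\in z$ for all $z\in\Psi$, and $\{z\in\Psi:z(p)\ge q\}$ is non-null for every $q$.

**Lemma 3.6.** (a) *$Z$ is not null, and every non-null set has a subset that is wide at some point.*

(b) *Let $\Psi$ be wide at $p$, let $c$ be a function on $\Psi$ with at most $\kappa$ values, and let $N<\omega$. There are sets $\Psi^j\subseteq\Psi$ and points $q^j\le p^j$ $(1\le j\le N)$ such that $\Psi^j$ is wide at $p^j$, the function $c$ is constant on $\Psi^j$, $z(p)=q^j$ for all $z\in\Psi^j$, and*
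$$p^j_0<q^{j+1}_0,\qquad p^{j+1}_1<q^j_1\qquad(j<N).$$

**Proof.** (a) Let functions $q^\nu:P\to P$ $(\nu<\kappa)$ witness that $\kappa$ given sets are narrow. Choose a club $z_0$, with increasing enumeration $(K_\nu)$, such that $K_{\nu+1}\ge q^\nu(K_\nu,W)_0$ for all $W<\theta$. Put
$$h_\nu(w)=\sup_{W\le w}q^\nu(K_\nu,W)_1 .$$
As $\mathfrak d_\theta>\kappa$, some $g:\theta\to\theta$ lies below none of the functions $h_\nu\circ h_\nu$. Choose a club $z_1$ with $g(w)\le z_1(z_1(w))$ for all $w$.

For each $\nu$ there is a $W\in z_1$ with $z_1(W)\ge h_\nu(W)$. Otherwise $z_1(w)<h_\nu(w)$ would hold for all $w$, giving $g\le h_\nu\circ h_\nu$. The point $(K_\nu,W)$ shows that $z$ is outside the $\nu$th narrow set.

Now suppose $\Psi$ has no wide subset. For each $p$ there is a $q$ such that $\{z\in\Psi:p\in z,\ z(p)\ge q\}$ is null. Deleting these $\kappa$ null sets leaves a narrow set, so $\Psi$ is null.

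(b) For each $(K,W)\in P$, use (a) to choose a subset of $\Psi$ that is wide at some point $p(K,W)$, on which $c$ is constant, and on which $z(p)$ has a constant value $q(K,W)\ge(K,W)$. Wideness forces both coordinates of $p(K,W)$ to exceed those of $p$. Since $p(K,W)\in z$ for every $z$ in this subset, $p(K,W)\ge q(K,W)$.

For each $W$ there is a $W^*<\theta$ such that $p(K,W)_1=W^*$ for unboundedly many $K$. Choose $W_N,\dots,W_1$, in this order, with $W_j>W_{j+1}^*$. Then choose $K_1,\dots,K_N$, in this order, with $p(K_j,W_j)_1=W_j^*$ and $K_{j+1}>p(K_j,W_j)_0$. The sets belonging to the points $(K_j,W_j)$ are as required. ∎

A *track over $p$* is a finite, possibly empty, nondecreasing sequence of points $\ge p$ of $P$. A *step* $s\to s'$ is a pair of consecutive terms. It *catches* $z$ if $s'=z(s)$.

A *constraint over $p$* on a set $X$ is a triple $(e,v,f)$, where $e\in\{0,1\}$, $v:X\to[p_e,\theta_e)$ and $f:\theta_e\to\theta_e$. We say that $z$ *obeys* it at $x$ if $z_e(v(x))>f(v(x))$. Constraints are needed only to make the next induction work.

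**Lemma 3.7.** *Let $X$ have indecomposable type less than $\kappa^+$, and let $\Psi$ be wide at $p$. Suppose we are given a track over $p$ for each $x\in X$, and finitely many constraints over $p$. Let $X_z$ be the set of $x$ such that no step of the track of $x$ catches $z$, and $z$ obeys all constraints at $x$. Then $X_z$ is full for some $z\in\Psi$.*

**Proof.** We use induction on the type $\omega^\gamma$ of $X$. If $X$ has one point, any $z\in\Psi$ with $z(p)$ sufficiently large will do. Let $\gamma>0$, and suppose that $X_z$ is small for every $z\in\Psi$.

*Preparation.* Pass to a full subset of $X$ such that, for each constraint $(e,v,f)$, either $v$ is bounded or $\{x:v(x)<w\}$ is small for every $w<\theta_e$. Constraints of the first sort are obeyed everywhere once $z(p)$ is large enough. Restricting $\Psi$ to such $z$ leaves it wide at $p$, so we may discard these constraints.

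If $\gamma$ is a limit, choose $c(z)<\gamma$ such that $X_z$ has type less than $\omega^{c(z)}$. If $\gamma$ is a successor, divide $X$ into $\omega$ intervals of type $\omega^{\gamma-1}$, and choose $c(z)<\omega$ such that $X_z$ is small in every interval from the $c(z)$th on.

Take an $r$ that satisfies Lemma 3.5 for $\omega^\gamma$, and also for $\omega^{\gamma-1}$ if $\gamma$ is a successor. Apply Lemma 3.6(b) with $N=2r+2$.

Delete from $X$ the small set of points at which $v(x)<p^j_e$ for some constraint $(e,v,f)$ and some $j$. In the limit case let $X'$ be what remains. In the successor case let $X'$ be what remains of a sufficiently late interval. In both cases there is an indecomposable $\delta<\omega^\gamma$, no greater than the type of $X'$, such that
$$\operatorname{otp}(X_z\cap X')<\delta\quad\text{for all }z\in\Psi^1\cup\dots\cup\Psi^N.\tag{1}$$
On $X'$, every constraint is a constraint over each $p^j$.

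*Early steps.* Call a step $s\to s'$ *$j$-early* if $s\not\ge p^j$ and it catches some $z\in\Psi^j$. Since $s\ge p$, $z(p)=q^j$ and $p^j\in z$, such a step satisfies
$$s_e<p^j_e\ \Longrightarrow\ q^j_e\le s'_e\le p^j_e,\qquad\quad s_e\ge p^j_e\ \Longrightarrow\ s'_e>p^j_e.\tag{2}$$
Call it *inner* if $s_e<p^j_e$ for both $e$. Say that it has *kind $e$* if $s_e\ge p^j_e$.

An inner $j$-early step ends in the box $[q^j,p^j]$. Points in different boxes are incomparable, so a track has inner $j$-early steps for at most one $j$. By (2), $j$-early steps of different kinds have incomparable endpoints, so they cannot occur in one track.

Hence for each $x\in X'$ there are an $e$ and a set $J$ of $r+1$ indices such that, for $j\in J$, all $j$-early steps of the track of $x$ have kind $e$. Pass to a full subset of $X'$ on which $e$ and $J$ are constant, as is the set of $j\in J$ for which a $j$-early step exists.

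**Claim.** *There are a $j$, a full $X''\subseteq X'$ and at most one new constraint over $p^j$ on $X''$ with the following property: if $z\in\Psi^j$ obeys the new constraint at $x\in X''$, then no $j$-early step of the track of $x$ catches $z$.*

If some $j\in J$ has no early steps, no constraint is needed. Otherwise list $J$ as $j_0,\dots,j_r$, in the order in which the disjoint intervals $[q^j_{1-e},p^j_{1-e}]$ increase. By (2), in each track all $j_i$-early steps precede all $j_{i+1}$-early steps.

Let $w_i(x)$ be coordinate $e$ of the starting point of the first $j_i$-early step in the track of $x$. Then $w_i(x)\ge p^{j_i}_e$. Lemma 3.5 gives $i<r$, a function $f$ and a full set $X''$ on which $w_{i+1}\le f\circ w_i$. Put $j=j_i$, and take $(e,w_i,f)$ as the new constraint. If a $j$-early step $s\to s'$ of the track of $x\in X''$ catches $z$, then
$$z_e(w_i(x))\le z_e(s_e)=s'_e\le w_{i+1}(x)\le f(w_i(x)).$$
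So $z$ violates the new constraint at $x$. This proves the Claim.

Now take a subset of $X''$ of type $\delta$, and keep from each track only its terms $\ge p^j$. Apply the induction hypothesis to $\Psi^j$, with the old constraints and the new one. We obtain a $z\in\Psi^j$ and a set of type $\delta$ on which $z$ obeys all constraints and is caught by no step starting at a point $\ge p^j$. By the Claim, no other step catches it there either. This contradicts (1). ∎

Our last lemma gives the remaining condition of the theorem.

**Lemma 3.8.** *Suppose that for any $\kappa$ functions $\omega\to\kappa$ there is a function $\omega\to\kappa$ eventually different from them all. Let $X$ have indecomposable type less than $\kappa^+$, and let $t_x\in\kappa^{<\omega}$ for $x\in X$. Then for some $z:\omega\to\kappa$ the set*
$$X_z=\{x:t_x(\ell)\ne z(\ell)\text{ for all }\ell<|t_x|\}$$
*is full.*

**Proof.** Here a *slalom* is a sequence of sets $S(\ell)\subseteq\kappa$ with $|S(\ell)|\le2\ell+1$. A function $z$ *escapes* it if $z(\ell)\notin S(\ell)$ for all large $\ell$.

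Any $\kappa$ slaloms are escaped by a single function. To see this, identify $\kappa$ at place $\ell$ with the set of $(2\ell+1)$-tuples from $\kappa$. Associate with $S$ the function taking $(\ell,i)$ to coordinate $i$ of the $i$th member of $S(\ell)$, and apply the hypothesis to these functions.

Call a set of functions *negligible* if there are $\kappa$ slaloms such that none of its members escapes them all. For $u:\omega\to\kappa\cup\{\infty\}$, let $H(u)$ be the set of $z:\omega\to\kappa$ that agree with $u$ somewhere. Call a set *thin* if it lies in the union of some $H(u)$ and a negligible set. The set of all functions is not thin: take a function that escapes the given slaloms and eventually differs from $u$, and alter finitely many of its values.

We claim that the union of an increasing chain $(\Psi_i)_{i<\lambda}$ of thin sets is thin, for regular $\lambda\le\kappa$. Let $\Psi_i\subseteq H(u_i)\cup N_i$ with $N_i$ negligible. Regard $\kappa\cup\{\infty\}$ as the one-point compactification of a discrete space. By compactness of the product, some $u$ lies in the closure of every tail of $(u_i)$.

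For each $i$, choose $v_0,v_1,\dots$ from $\{u_j:j\ge i\}$ so that, for $\ell\le n$:

* if $u(\ell)\ne\infty$, then $v_n(\ell)=u(\ell)$;
* if $u(\ell)=\infty$, then $v_n(\ell)\notin\kappa\cap\{v_m(\ell):m<n\}$.

Put $S_i(\ell)=\kappa\cap\{v_n(\ell):n\le2\ell\}$. It suffices to show that no $z\in\Psi_i$ outside $H(u)\cup\bigcup_jN_j$ escapes $S_i$.

Suppose one does. For each $n$ choose $\ell_n$ with $z(\ell_n)=v_n(\ell_n)$. Since $z$ escapes $S_i$, we have $\ell_n<n/2$ for all large $n$. For these $n$ we have $u(\ell_n)=\infty$, because $z\notin H(u)$. Hence $\ell_n\ne\ell_m$ for all $m<n$. But an eventually injective sequence of natural numbers cannot eventually satisfy $\ell_n<n/2$. This proves the claim.

Finally, we show by induction on type that $B(X)=\{z:X_z\text{ is small}\}$ is thin. For one point $x$ it is $H(t_x)$, where $t_x$ is extended by $\infty$. Otherwise a standard partition gives $B(X)\subseteq\bigcup_i\bigcap_{j\ge i}B(X_j)$, and the claim applies. ∎

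**Proof of Theorem 3.1.** Countable limit ordinals are good by [5], so (1) follows from Lemmas 1.1 and 3.3. Write $\alpha=\kappa\cdot\beta$, with $\beta$ indecomposable.

For (2), apply Lemma 3.4 with $C=\kappa$ and with constant functions $\varphi$. The sets $\{\xi:k\text{ does not occur in }t_\xi\}$ are small and form a $\kappa$-cover of $\beta$. The corresponding unions of intervals of type $\kappa$ form a $\kappa$-cover of $\alpha$ by small sets.

For (3), suppose $\mathfrak d_\theta>\kappa$. By Lemma 3.6(a), some $\Psi\subseteq Z$ is wide at some point $p$. Apply Lemma 3.4 with $C=P$. With a word $t$ associate the track
$$s^0=p,\qquad s^{i+1}=\max\{s^i,t(i)\},$$
the maximum being taken coordinatewise. Put $\varphi_z(t)=z(s^{|t|})$. If $t$ catches $\varphi_z$, then a step of its track catches $z$. Lemma 3.7, with no constraints, therefore gives a $z$ and a full set of $\xi$ for which $t_\xi$ does not catch $\varphi_z$. This contradicts Lemma 3.4.

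For (4), use Lemma 3.4 with $C=\kappa$ and $\varphi(t)=z(|t|)$. It shows that the hypothesis of Lemma 3.8 must fail. That hypothesis holds if $\kappa<\operatorname{non}(\mathcal M)$, since fewer than $\operatorname{non}(\mathcal M)$ functions $\omega\to\omega$ always admit an eventually different function [1, §2.4]. It also holds if $\kappa^{\aleph_0}>\max\{\kappa,2^{\aleph_0}\}$. Indeed, coding initial segments gives $\kappa^{\aleph_0}$ pairwise eventually different functions $\omega\to\kappa$, and any one function agrees infinitely often with at most $2^{\aleph_0}$ of them. ∎

## 4. A characterization of paradoxical ordinals

For successor cardinalities, the condition in Theorem 3.2(b) can be read off from exponents. We use the rank of Galvin and Hajnal [6], taken modulo finite sets.

Fix an infinite cardinal $\mu$. For ordinal-valued functions on $\mu$, write $g<^*f$ if $g(k)<f(k)$ for all but finitely many $k$. Let $\|f\|$ be the rank of $f$ in this relation, with value $\infty$ if an infinite descending sequence starts at $f$. Write $\|\eta\|$ for the rank of the constant function $\eta$. Then $\|\eta\|\ge\eta$ and $\|\eta+1\|=\|\eta\|+1$. If $\lambda$ is a limit, then $\|\lambda\|$ is a limit or $\infty$.

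**Theorem 4.1.** *Let $\kappa=\mu^+$, and let $\alpha$ be indecomposable with $\kappa^\gamma\le\alpha<\kappa^{\gamma+1}$, where $1\le\gamma<\kappa^+$. Then $\alpha$ is paradoxical if and only if*
$$\eta+2\le\gamma<\|\eta\|\quad\text{for some }\eta .$$

**Proof.** We first prove two assertions, both by induction on $\gamma\ge0$.

(i) *If $\|f\|\ge\gamma$, then $\kappa^\gamma$ has a $\mu$-cover with $\operatorname{otp}X_k\le\kappa^{f(k)+1}$.*

For $\gamma>0$, write $\kappa^\gamma$ as a sum, of length at most $\kappa$, of intervals of types $\kappa^{\gamma'}$ with $\gamma'<\gamma$. On each interval use the cover given by some $g<^*f$ with $\|g\|\ge\gamma'$, replacing $X_k$ by $\emptyset$ for the finitely many $k$ with $g(k)\ge f(k)$. Then take unions.

(ii) *If $\kappa^\gamma$ has a $\mu$-cover with $\operatorname{otp}X_k<\kappa^{f(k)+1}$, then $\|f\|\ge\gamma$.*

Only the successor step needs proof. Divide $\kappa^{\gamma+1}$ into intervals $I_i$ $(i<\kappa)$ of type $\kappa^\gamma$. In any $\kappa$-sequence of ordinals, every sufficiently late term is equalled or exceeded by $\kappa$ later terms, since otherwise there is an infinite descending subsequence (compare [4, Lemma 3.1]). As $\mu<\kappa$, a single $i$ therefore satisfies
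$$\operatorname{otp}(X_k\cap I_i)\cdot\kappa\le\operatorname{otp}X_k\quad\text{for all }k.$$
For all but finitely many $k$ we can define $g(k)$ by $\kappa^{g(k)}\le\operatorname{otp}(X_k\cap I_i)<\kappa^{g(k)+1}$. Put $g(k)=0$ for the others. Then $g<^*f$ and $\|g\|\ge\gamma$, as required.

Now $\alpha$ is a sum of fewer than $\kappa$ intervals of type $\kappa^\gamma$. If $\eta+2\le\gamma<\|\eta\|$, then by (i) each has a $\mu$-cover by sets of type at most $\kappa^\eta$. By Lemma 2.3 each of them, and hence $\alpha$, has a $\kappa$-cover by sets of type less than $\kappa^{\eta+2}\le\alpha$.

Conversely, suppose there is no such $\eta$. It suffices to show that in any $\kappa$-cover $(X_k)$ of $\kappa^\gamma$, fewer than $\kappa$ sets are small. Write $\gamma=\lambda+n$, with $\lambda$ zero or a limit and $n$ finite. For $\eta<\lambda$ we have $\|\eta\|+m=\|\eta+m\|\le\gamma$ for all finite $m$, and so $\|\eta\|<\lambda$.

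Suppose $n=0$. If $\kappa$ of the sets were small, then $\mu$ of them would have type less than $\kappa^{\eta+1}$ for a single $\eta<\lambda$. This contradicts (ii).

Suppose $n>0$ and $\|\lambda\|=\lambda$. Then $\|\gamma-1\|<\gamma$, so by (ii) fewer than $\mu$ of the sets are small.

Finally, suppose $n>0$ and $\|\lambda\|>\lambda$. Then $\|\lambda\|\ge\lambda+\omega$, so $n=1$. Also $\operatorname{cf}\lambda\le\mu$, since otherwise every function $\mu\to\lambda$ is bounded and $\|\lambda\|=\lambda$. Divide $\kappa^\gamma$ into intervals $I_i$ $(i<\kappa)$ of type $\kappa^\lambda$. For each $\eta<\lambda$, fewer than $\mu$ indices $k$ satisfy $\operatorname{otp}(X_k\cap I_i)<\kappa^{\eta+1}$ for all large $i$. Otherwise $\mu$ of them would do so at a common $i$, contradicting (ii).

Discard these indices for $\operatorname{cf}\lambda$ values of $\eta$ cofinal in $\lambda$. At most $\mu$ indices are lost. Each remaining $X_k$ contains a bounded set of type $\kappa^\lambda$ above any given point, and is therefore full. ∎

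For $\mu=\omega$ we have $\|\eta\|=\infty$ for all infinite $\eta$, and the criterion becomes $\gamma\ge\omega+2$. For uncountable $\mu$ the picture is different. If $2^\mu=\kappa$, then $\|\eta\|<\kappa^+$ for all $\eta<\kappa^+$. The closure points $\gamma$ of $\eta\mapsto\|\eta\|$ then give a club of good ordinals $\kappa^\gamma$ in $\kappa^+$.

Without GCH our description is not complete. We do not know the exact threshold between $\operatorname{cof}(\mathcal M)$ and $\operatorname{cof}(\mathcal N)$, or the analogue of Theorem 3.2(a) for regular cardinals above $\aleph_\omega$. When $\kappa^{<\kappa}>\kappa$ and bad indecomposable ordinals of cardinality $\kappa$ exist, we have not determined which of the paradoxical ordinals they are.
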